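\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Splines of degree six in three variables]{Dimension of splines of degree six and smoothness one in three variables, and vertex interpolation by cubic splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spline of smoothness one on a simplicial partition is a continuously differentiable function that is polynomial on each simplex. In 1993, Alfeld, Schumaker, and Whiteley computed the dimension of the space of such splines on a generic tetrahedral partition in degree $d\geqslant 8$. We prove that their formula holds for all $d\geqslant 6$. It can fail for $d=2,3,4$, and we leave degree five undecided. The main step settles the generic case of a question of Alfeld: on every generic planar triangulation, cubic splines of smoothness one interpolate arbitrary values at the vertices. We adapt the edge-injective functions of Nazir, Schilling, and Tymoczko to find a monomial with coefficient $\pm1$ in the determinant that governs quadratic splines. We then show that, modulo three, the same determinant controls cubic interpolation.
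\end{abstract}

\maketitle

\section{Introduction}

Smooth piecewise polynomials on tetrahedra are used to fit volume data and to solve fourth-order differential equations. Low degrees are the most useful in practice. They are also the hardest to analyze, because the smoothness conditions at neighboring vertices share unknowns. Even the dimension of the spline space depends on the positions of the vertices, so one asks first for its generic value.

\begin{definition}
A \emph{tetrahedral partition} is a finite, connected, geometric simplicial complex $\Delta$ in $\R^3$ in which the link of each vertex is a $2$-sphere (an \emph{interior} vertex) or a disk (a \emph{boundary} vertex). A \emph{planar triangulation} is defined in the same way in $\R^2$, with cycles and paths as links. We call $\Delta$ \emph{generic} if the coordinates of its vertices are algebraically independent over $\mathbb{Q}$. The space $S^1_d(\Delta)$ consists of the $C^1$ functions on $\Delta$ that are polynomials of degree at most $d$ on each simplex.
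\end{definition}

For a tetrahedral partition with $N$ tetrahedra, $V_I$ interior vertices, $V_B$ boundary vertices, and Euler characteristic $\chi$, set
\[
L_d(\Delta)=\frac{d(d-1)(d-5)}{6}\,N+3(d-1)\,V_I+d(d-1)\,V_B+(1+5d-2d^2)\,\chi .
\]
In two variables, the generic dimension of $S^1_d$ is known in every degree, by work of Billera and Whiteley \cite{Bil88,Whi91}. In three variables, the generic dimension is
\begin{itemize}
\item equal to $L_d(\Delta)$ for $d\geqslant 8$, by Alfeld, Schumaker, and Whiteley \cite{ASW93},
\item the subject of a paper of Kamau \cite{Kam08} for $d=7$, and
\item to our knowledge, open for $2\leqslant d\leqslant 6$.
\end{itemize}
We know \cite{Kam08} only through its bibliographic record, and we claim no priority for degree seven. See \cite[Chapter 17]{LS07} for background and \cite{DV20} for more recent bounds in large degree.

This paper settles degree six. The proof covers all higher degrees at the same time.

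\begin{theorem}\label{thm.main}
Let $\Delta$ be a generic tetrahedral partition and let $d\geqslant 6$. Then
\[
\dim S^1_d(\Delta)=L_d(\Delta).
\]
In particular, $\dim S^1_6(\Delta)=5N+15V_I+30V_B-41\chi$. Moreover, given a polynomial $g_u$ of degree at most two for each vertex $u$, there is a spline in $S^1_d(\Delta)$ that agrees with $g_u$ to second order at $u$ for every $u$.
\end{theorem}

The formula can fail in each of the degrees $2,3,4$ (Example~\ref{ex.cube}). In degree five we prove only that it is a lower bound.

Our starting point is an idea of Nazir, Schilling, and Tymoczko \cite{NST23}, who study quadratic splines in two variables. They expand a determinant as a sum over \emph{edge-injective functions}, encode its monomials as three-colorings of the edges, and construct a coloring whose monomial cannot cancel. Our proof has three parts. The \textbf{combinatorial} part (Section~\ref{sec.color}) carries out their argument with variables attached to vertices instead of edges. The resulting monomial has coefficient $\pm1$, so it survives modulo every prime. The \textbf{arithmetic} part (Section~\ref{sec.three}) shows that, modulo three, an obstruction to cubic interpolation produces a vector in the kernel of the matrix for quadratics. The \textbf{geometric} part (Section~\ref{sec.main}) works inward from the boundary of $\Delta$ and reduces Theorem~\ref{thm.main} to cubic interpolation on the links of the vertices.

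\subsection*{Planar triangulations}
The interpolation problem has a history of its own. Alfeld publicized two questions about $S^1_3$ on planar triangulations: what is its dimension, and can it interpolate arbitrary values at the vertices \cite{Alf,Alf00}? Billera answered the first for generic triangulations \cite{Bil88}, and Wu and Deng recently showed that the conjectured formula can fail in special position \cite{WD26}. For the second, interpolation schemes exist for particular classes of triangulations, such as those in \cite{DNZ00}, and Qiu has recently announced counterexamples \cite{Qiu26}. We prove the counterpart of Billera's theorem, for which we know of no earlier proof.

\begin{theorem}\label{thm.cubic}
Let $\Delta$ be a generic planar triangulation. For any real numbers $f_v$, there is a spline $s\in S^1_3(\Delta)$ with $s(v)=f_v$ at every vertex $v$.
\end{theorem}

Both theorems concern ranks of matrices whose entries are integer polynomials in the coordinates of the vertices. For each combinatorial type and degree, they therefore hold for all positions of the vertices outside a proper algebraic subset.

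\section{Smoothness conditions and relations on links}\label{sec.conditions}

In this section, we write the smoothness conditions in Bernstein--B\'ezier form and define two kinds of relations on a triangulated surface. We then count the solutions of the conditions attached to vertices and edges. Separating the conditions in this way, and passing to links, follows \cite{ASW93}.

\subsection{Splines of smoothness one}
Let $\Delta$ be a planar triangulation or a tetrahedral partition, and put $p_v=(1,v)$ for each vertex $v$. For a maximal simplex $T$, let $|T|$ be the absolute value of the determinant of the basis $(p_v)_{v\in T}$. The dual basis $(x_v)_{v\in T}$ consists of the barycentric coordinates.

We index coefficients by formal monomials in the vertices. The \emph{support} of a monomial is the set of vertices that occur in it, and we always require it to span a simplex of $\Delta$. Continuous splines of degree at most $d$ correspond bijectively to real functions $c$ on the monomials of degree $d$, by
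\[
s|_T=\sum_{\operatorname{supp}\mu\subseteq T}\binom{d}{\mu}c(\mu)\,x^\mu .
\]
For a monomial $\beta$ of degree $d-1$ with support in $T$, let $\phi_{T,\beta}$ be the linear form with $\phi_{T,\beta}(p_w)=c(\beta w)$ for $w\in T$.

Suppose that the maximal simplices $\tau a$ and $\tau b$ share the facet $\tau$. Since $a$ and $b$ lie on opposite sides of $\tau$, there is a unique linear dependence
\begin{equation}\label{eq.lambda}
\sum_{w\in\tau\cup\{a,b\}}\lambda^\tau_w\,p_w=0
\qquad\text{with}\qquad
\lambda^\tau_a=\frac1{|\tau a|},\quad \lambda^\tau_b=\frac1{|\tau b|}.
\end{equation}
The following criterion is standard \cite{LS07}.

\begin{lemma}\label{lem.smooth}
A continuous spline is $C^1$ if and only if $\phi_{\tau a,\beta}=\phi_{\tau b,\beta}$ for every interior facet $\tau$ and every $\beta$ of degree $d-1$ with support in $\tau$. This equality is equivalent to
\begin{equation}\label{eq.smooth}
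\sum_{w\in\tau\cup\{a,b\}}\lambda^\tau_w\,c(\beta w)=0 .
\end{equation}
\end{lemma}

\begin{proof}
As a homogeneous polynomial, $s|_T$ has differential $d\sum_\beta\binom{d-1}{\beta}x^\beta\phi_{T,\beta}$. Restricting to $\tau$ gives the first claim. The two forms agree exactly when one linear form takes the value $c(\beta w)$ at $p_w$ for all $w\in\tau\cup\{a,b\}$, which is \eqref{eq.smooth}.
\end{proof}

The maximal simplices containing a given face are connected through facets containing that face. So the conditions for a fixed $\beta$ say that $\phi_{T,\beta}$ is a form $\phi_\beta$ independent of $T$.

\subsection{Quadratic and cubic relations}
Given vectors $q_v$ with three coordinates, write $[abc]=\det(q_a,q_b,q_c)$. All triangulated spheres below are simplicial $2$-spheres.

\begin{definition}
A \emph{framed surface} is a union $\Sigma$ of triangles of an oriented triangulated sphere, together with vectors $q_v\in\R^3$ such that $[abc]>0$ for each positively oriented triangle $abc$ of $\Sigma$. It is \emph{generic} if some positive multiples of the $q_v$ have algebraically independent coordinates. An edge is \emph{interior} if it lies on two triangles of $\Sigma$.
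\end{definition}

For an interior edge $vw$, we define $\lambda^{vw}$ by \eqref{eq.lambda} with $q$ in place of $p$.

\begin{example}\label{ex.framed}
A planar triangulation is a framed surface with $q_v=p_v$: extend it to a triangulation of a large triangle and add the outer face. The link of a vertex $u$ in a tetrahedral partition is a framed surface with $q_v=v-u$: if it is a disk, add a cone over its boundary. Both are generic when $\Delta$ is.

In the second case, the map $(x_0,x)\mapsto x-x_0u$ sends $p_u$ to $0$ and $p_v$ to $q_v$, and $|uabc|=|[abc]|$. Hence $\lambda^{uvw}_v=\lambda^{vw}_v$.
\end{example}

\begin{definition}
Let $\Sigma$ be a framed surface.
\begin{enumerate}
\item A \emph{quadratic relation} assigns scalars $\omega_{vw}=-\omega_{wv}$ to the edges so that
\begin{equation}\label{eq.quad}
\sum_{w}\omega_{vw}\,q_w=0\qquad\text{for every vertex } v.
\end{equation}
\item A \emph{cubic relation} assigns scalars $y_{vw}=y_{wv}$ to the edges, zero except on interior edges, so that $y_{ab}+y_{bc}+y_{ca}=0$ for every triangle $abc$ and
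\begin{equation}\label{eq.cub}
\sum_{w}\lambda^{vw}_v\,y_{vw}\,q_w\in\R q_v\qquad\text{for every vertex } v.
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Vertex, edge, and face conditions}
Now let $\Delta$ be a tetrahedral partition with $V$ vertices, $E$ edges, and $F$ triangles, of which $F_I$ are interior. Let $d\geqslant5$. We call \eqref{eq.smooth}
\begin{itemize}
\item a \emph{vertex condition} if $u^{d-2}$ divides $\beta$ for some vertex $u$,
\item an \emph{edge condition} if $\beta=u^iv^j$ with $i,j\geqslant2$, and
\item a \emph{face condition} if the support of $\beta$ is a triangle.
\end{itemize}
Each condition has exactly one type, and there are $\binom{d-2}{2}F_I$ face conditions. Let $W_d$ be the space of functions $c$ that satisfy all vertex and edge conditions.

\begin{proposition}\label{prop.count}
If $d\geqslant5$ and no vertex link has a nonzero quadratic relation, then
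\[
\dim W_d-\binom{d-2}{2}F_I=L_d(\Delta).
\]
\end{proposition}

\begin{proof}
The monomials of degree $d$ fall into five disjoint classes:
\begin{enumerate}
\item[(a)] multiples of $u^{d-2}$ for some vertex $u$, which is unique since $d\geqslant5$;
\item[(b)] $u^iv^j$ with $i,j\geqslant3$;
\item[(c)] $u^iv^jw$ with $i,j\geqslant2$;
\item[(d)] $u^iv^jw^k$ with $i,j,k\geqslant2$;
\item[(e)] monomials whose support is a tetrahedron.
\end{enumerate}

The vertex conditions at $u$ involve only multiples of $u^{d-2}$. For a vertex $z$ of the closed star of $u$, write $\psi_z=\phi_{u^{d-2}z}$. The solutions correspond bijectively to families of linear forms $\psi_z$ on $\R^4$ with $\psi_z(p_w)=\psi_w(p_z)$ for each edge $zw$ of the closed star.

These equations are independent. Indeed, a dependence is an antisymmetric $\omega$ with $\sum_w\omega_{zw}p_w=0$ for all $z$. Modulo $p_u$ it gives a quadratic relation on the link, so it vanishes on the edges of the link. The equation at a vertex $z$ of the link then reads $\omega_{zu}p_u=0$. If the link has $n_u$ vertices and $e_u$ edges, the solutions thus form a space of dimension $4(n_u+1)-(n_u+e_u)$. Summing over $u$ gives $4V+6E-3F$.

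Next choose the $(d-5)E$ coefficients of class (b) freely. For each of the $(d-4)E$ monomials $\beta=u^iv^j$ of degree $d-1$ with $i,j\geqslant2$, the values $\phi_\beta(p_u)$ and $\phi_\beta(p_v)$ are now fixed. This leaves two parameters for $\phi_\beta$. Each coefficient of class (c) equals $\phi_\beta(p_w)$ for exactly one such $\beta$. The coefficients of classes (d) and (e) are free. Therefore
\[
\dim W_d=4V+(3d-7)E+\left(\binom{d-4}{2}-3\right)F+\binom{d-1}{3}N .
\]
The boundary of $\Delta$ is a closed surface of Euler characteristic $2\chi$, so it has $2V_B-4\chi$ triangles. Combining this with $F+F_I=4N$ and $V-E+F-N=\chi$ gives
\[
F=2N+V_B-2\chi,\qquad F_I=2N-V_B+2\chi,\qquad E=N+V_I+2V_B-3\chi .
\]
Substituting these values proves the claim.
\end{proof}

\section{Edge-injective functions and a monomial with coefficient $\pm1$}\label{sec.color}

In this section, we adapt the method of \cite[Sections 5 and 7]{NST23} to rule out quadratic relations over every field. Let $\Sigma$ be a triangulated sphere with $n\geqslant4$ vertices, drawn in the plane. The vertices and edges of the outer triangle are \emph{outer}. The other $n-3$ vertices and $3(n-3)$ edges are \emph{inner}.

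\subsection{Expanding the determinant}
Consider the equations \eqref{eq.quad} at the inner vertices. Their unknowns belong to the inner edges, so they define a square matrix $M(q)$. Its rows are indexed by pairs $(v,i)$ with $v$ inner and $i\in\{0,1,2\}$. Let $D(t)$ be its determinant when $q_v=(1,t_v,t_v^2)$ for indeterminates $t_v$. In that case, row $(v,i)$ has the entry $\pm t_w^{\,i}$ in column $vw$, and zero in the columns of edges that miss $v$.

\begin{remark}
Invertible row operations within the block of $v$ replace $(1,t_w,t_w^2)$ by $(1,a_{vw},a_{vw}^2)$, where $a_{vw}=t_v+t_w$. The result is the extended cycle basis matrix of \cite{NST23} for the dual graph with edge labels $(x+a_{vw}y)^2$. The labels in that paper are independent variables, so a monomial records the color of every edge. Here it records only the sum of the colors arriving at each vertex, and we need a different argument to exclude cancellation.
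\end{remark}

\begin{definition}
A \emph{colored edge-injective function} $\pi$ directs each inner edge and gives it a color in $\{0,1,2\}$, so that exactly one arrow of each color leaves each inner vertex and no arrow leaves an outer vertex. Its monomial is $t^\pi=\prod_w t_w^{m_w}$, where $m_w$ is the sum of the colors of the arrows into $w$.
\end{definition}

Forgetting the colors gives an edge-injective function on the dual graph in the sense of \cite{NST23}, where arrows are drawn the other way. The nonzero terms in the permutation expansion of the determinant correspond bijectively to the functions $\pi$, so
\begin{equation}\label{eq.expand}
D(t)=\sum_\pi\pm\,t^\pi .
\end{equation}

\subsection{Existence of a monomial that occurs once}
We use the \emph{canonical ordering} of de Fraysseix, Pach, and Pollack \cite{FPP90}. They prove that the vertices can be numbered $v_1,\dots,v_n$, with outer vertices $v_1,v_2,v_n$, so that the following holds for $4\leqslant k\leqslant n$. The graph induced on $v_1,\dots,v_{k-1}$ is bounded by a cycle $C_{k-1}$ containing the edge $v_1v_2$. The vertex $v_k$ lies outside this cycle, and its earlier neighbors form a subpath of $C_{k-1}-v_1v_2$ with at least two vertices.

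Call the two ends of this subpath the \emph{feet} of $v_k$, and say that $v_k$ \emph{covers} its other vertices. The feet of $v_3$ are defined to be $v_1,v_2$; these are also the feet of $v_n$. The cycle $C_k$ arises from $C_{k-1}$ by replacing the covered vertices with $v_k$. Hence each inner vertex is covered exactly once, by its last neighbor, and no outer vertex is covered.

Define $\pi^*$ by drawing three arrows from each inner vertex: color $0$ to its earlier foot, color $1$ to its later foot, and color $2$ to the vertex that covers it. Every inner edge receives exactly one arrow, so $\pi^*$ is a colored edge-injective function.

\begin{proposition}\label{prop.monomial}
The coefficient of $t^{\pi^*}$ in $D(t)$ is $\pm1$.
\end{proposition}

\begin{proof}
By \eqref{eq.expand}, it suffices to show that $t^\pi=t^{\pi^*}$ implies $\pi=\pi^*$. We prove by downward induction on $k$ that $\pi$ and $\pi^*$ have the same colored arrows into $v_k$. Assume this for all later vertices.

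Each inner edge from $v_k$ to a later vertex then has the same direction in both functions. The total number of arrows leaving $v_k$ is also the same. So the number of arrows into $v_k$ from earlier vertices is the same. In $\pi^*$, all of these have the largest color $2$.

Now consider an arrow $v_j\to v_k$ with $j>k$, so that $v_k$ is a foot of $v_j$. Every arrow of $\pi^*$ that leaves $v_j$ with a larger color ends at a vertex later than $v_k$. By induction, those colored arrows also belong to $\pi$. Thus the color of $v_j\to v_k$ in $\pi$ is at most its color in $\pi^*$.

The exponents of $t_{v_k}$ agree, so all of these bounds are attained. The arrows from later vertices have the same colors in both functions, and all arrows of $\pi$ from earlier vertices have color $2$.

Finally, a foot of $v_k$ cannot send an arrow of color $2$ to $v_k$ in $\pi$. Either it is outer and sends no arrows, or it is covered by a vertex later than $v_k$, which receives its arrow of color $2$ by induction. So the arrows from earlier vertices all start at vertices covered by $v_k$. By the count above, every covered vertex sends one. This completes the induction.
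\end{proof}

\begin{example}
Let $\Sigma$ be the octahedron, with opposite pairs $v_1v_5$, $v_2v_4$, and $v_3v_6$. This is the Morgan--Scott triangulation. The inner triangle can be directed in two ways, and
\[
\det M(q)=\pm[125][136][246]\pm[124][156][236].
\]
Here $t^{\pi^*}=t_2t_3t_4t_5^2t_6^4$. It occurs once in the first product. In the second product, a monomial divisible by $t_6^4$ has degree at most one in $t_5$.
\end{example}

\begin{corollary}\label{cor.quad}
Let $K$ be a field, and suppose that the vectors $q_v\in K^3$ have coordinates that are algebraically independent over its prime field. Then the only antisymmetric solution of \eqref{eq.quad} on the sphere $\Sigma$ is zero. In particular, a generic framed surface has no nonzero quadratic relation.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.monomial}, the integer polynomial $\det M(q)$ is nonzero over every field. So $\omega$ vanishes on the inner edges. The equations at the outer vertices then force it to vanish on the outer edges.

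For a generic framed surface, replace $q_v$ by the multiple $r_vq_v$ in the definition, and replace $\omega_{vw}$ by $\omega_{vw}/(r_vr_w)$. Give the remaining vertices of the sphere further algebraically independent vectors, and extend $\omega$ by zero.
\end{proof}

\begin{remark}
The system \eqref{eq.quad} is Kalai's hyperconnectivity matrix \cite{Kal85}, and the independence of planar graphs in it is known \cite{Nev07}. Its relation to splines with vertices on a conic appears in \cite{CS23}. The orientation underlying $\pi^*$ is that of a Schnyder wood \cite{Sch89}, and Schnyder woods are used in \cite{KP24} to isolate a monomial of a different polynomial. The new step is the use of Corollary~\ref{cor.quad} in characteristic three.
\end{remark}

\section{Reducing cubic relations modulo three}\label{sec.three}

In this section, we prove that a generic framed surface has no nonzero cubic relation, and we deduce Theorem~\ref{thm.cubic}.

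\subsection{From cubic relations to quadratic relations}
We first rewrite \eqref{eq.cub} so that it involves only differences of the weights.

\begin{lemma}\label{lem.cross}
A cubic relation satisfies
\begin{equation}\label{eq.cross}
\sum_{vww'}(y_{vw}-y_{vw'})\,\frac{q_w\times q_{w'}}{[vww']}=0
\end{equation}
at each vertex $v$, where the sum is over the positively oriented triangles $vww'$ at $v$.
\end{lemma}

\begin{proof}
Let $vwa$ and $vbw$ be the positively oriented triangles on an interior edge $vw$. The cross product of the dependence $\lambda^{vw}$ with $q_w$ gives
\[
\lambda^{vw}_v\,q_v\times q_w=\frac{q_w\times q_a}{[vwa]}-\frac{q_b\times q_w}{[vbw]} .
\]
Multiply by $y_{vw}$ and sum over the interior edges at $v$. The left side sums to zero by \eqref{eq.cub}. Since $y$ vanishes on the other edges, grouping the right side by triangles gives \eqref{eq.cross}.
\end{proof}

The next proposition is the key step. Its passage from edge weights to triangle weights modulo three is the one in Heawood's reformulation of the four color problem \cite{Hea98}. The system \eqref{eq.area} below is that of area rigidity, which Bulavka, Nevo, and Peled relate to exterior algebra in \cite{BNP25}.

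\begin{proposition}\label{prop.three}
Let $\Sigma$ be an oriented triangulated sphere, and let $K$ be the field of rational functions over $\mathbb{F}_3$ in the coordinates of vectors $q_v$. Suppose that the edge weights $y_{vw}=y_{wv}\in K$ satisfy \eqref{eq.cross} at every vertex, and that $y_{ab}+y_{bc}+y_{ca}$ has the same value $\sigma$ for all triangles $abc$. Then all the weights are equal.
\end{proposition}

\begin{proof}
For a positively oriented triangle $\tau=vww'$, put $z_{v,\tau}=y_{vw}-y_{vw'}$, and let $x_{v,\tau}$ be $(q_w\times q_{w'})/[vww']$ written as a row vector. The three rows $x_{v,\tau}$ form the basis dual to the three columns $q_v$. Hence $\sum_{v\in\tau}q_vx_{v,\tau}$ is the identity matrix $I$.

Fix a positively oriented listing $abc$ of each triangle $\tau$. Since $-2=1$ in $K$, we have
\begin{equation}\label{eq.steps}
z_{b,\tau}-z_{a,\tau}=y_{bc}+y_{ca}-2y_{ab}=\sigma,
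\qquad
z_{c,\tau}-z_{b,\tau}=y_{ca}+y_{ab}-2y_{bc}=\sigma .
\end{equation}

\smallskip\noindent
\textbf{Claim:} $\sigma=0$.

\smallskip
Equation \eqref{eq.cross} says that $\sum_{\tau\ni v}z_{v,\tau}x_{v,\tau}=0$. Multiply on the left by $q_v$ and sum over $v$. By \eqref{eq.steps}, this gives
\[
\sum_\tau\bigl(z_{a,\tau}I+\sigma D_\tau\bigr)=0,
\qquad\text{where } D_\tau=q_bx_{b,\tau}+2q_cx_{c,\tau}.
\]
Index the coordinates by $0,1,2$. The entry in position $(0,2)$ gives $\sigma\sum_\tau\delta_\tau=0$, where
\[
\delta_\tau=\frac{(q_b)_0\,(q_c\times q_a)_2+2\,(q_c)_0\,(q_a\times q_b)_2}{[abc]} .
\]
At $q_a=q_b=(1,0,0)$ and $q_c=(0,1,0)$, the numerator is $-1$ and the denominator is $0$. So the irreducible polynomial $[abc]$ does not divide the numerator. It does not divide the determinant of any other triangle either, because distinct triangles have distinct vertex sets. Thus $\sum_\tau\delta_\tau$ has a pole along $[abc]=0$ and is nonzero. This proves the claim.

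\smallskip
By \eqref{eq.steps}, the value $z_{v,\tau}$ now depends only on $\tau$. Put $\zeta_\tau=z_{a,\tau}/[abc]$. Then \eqref{eq.cross} becomes
\begin{equation}\label{eq.area}
\sum_{vww'}\zeta_{vww'}\;q_w\times q_{w'}=0 .
\end{equation}
Fix $\xi\in K^3$. For an edge $vw$ with positively oriented triangles $vwa$ and $wvb$, define
\[
\omega_{vw}=\xi\cdot(\zeta_{vwa}\,q_a-\zeta_{wvb}\,q_b).
\]
Then $\omega_{wv}=-\omega_{vw}$. Take the cross product of $\xi$ with \eqref{eq.area}, and use the identity
\[
\xi\times(q_w\times q_{w'})=(\xi\cdot q_{w'})\,q_w-(\xi\cdot q_w)\,q_{w'} .
\]
The result is $\sum_w\omega_{vw}q_w=0$. Corollary~\ref{cor.quad} now gives $\omega=0$.

Since $\xi$ was arbitrary, $\zeta_{vwa}q_a=\zeta_{wvb}q_b$ for every edge. The vectors $q_a$ and $q_b$ are independent, so all $\zeta_\tau$ vanish. Hence the three weights on each triangle are equal, and the result follows because the triangles are connected through edges.
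\end{proof}

\begin{theorem}\label{thm.norelation}
A generic framed surface has no nonzero cubic relation.
\end{theorem}

\begin{proof}
Let $y$ be a cubic relation. It satisfies \eqref{eq.cross} by Lemma~\ref{lem.cross}. Rescaling the vectors only multiplies each equation \eqref{eq.cross} by a scalar, so we may assume that their coordinates are algebraically independent. Give the remaining vertices of the ambient sphere further algebraically independent vectors, and extend $y$ by zero. All three weights on each added triangle vanish. So \eqref{eq.cross} holds on the whole sphere, and every triangle has weight sum zero.

Fix an edge $e$. Consider the homogeneous linear system on edge weights that consists of \eqref{eq.cross}, equality of all triangle sums, and vanishing of the weight of $e$. Its coefficients lie in the ring obtained from $\mathbb{Z}[q]$ by inverting the determinants of the triangles. Modulo three, the system has full column rank by Proposition~\ref{prop.three}. So some minor that uses all the columns is nonzero modulo three. That minor is then a nonzero rational function over $\mathbb{Q}$, and it does not vanish at our vectors.

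The weights $y_{vw}-y_e$ solve this system, so they are zero. A triangle sum now gives $3y_e=0$ in $\R$. Thus $y=0$.
\end{proof}

\subsection{Interpolation at the vertices}

\begin{proof}[Proof of Theorem~\ref{thm.cubic}]
We apply Lemma~\ref{lem.smooth} with $d=3$. The conditions with $\beta=v^2$ are solved by choosing a linear form $\phi_v$ for each vertex and setting $c(v^2w)=\phi_v(p_w)$, also for $w=v$. Then $s(v)=\phi_v(p_v)$. The coefficients $c(abc)$ of the triangles are still free.

One condition remains for each interior edge $vw$, namely the one with $\beta=vw$. The linear combination of these conditions with weights $y_{vw}$, extended by zero to the boundary edges, is
\begin{equation}\label{eq.combination}
\sum_{abc}\frac{y_{ab}+y_{bc}+y_{ca}}{|abc|}\,c(abc)
+\sum_v\phi_v\Bigl(\sum_w\lambda^{vw}_v\,y_{vw}\,p_w\Bigr).
\end{equation}
Let $U$ be the space of choices with $\phi_v(p_v)=0$ for all $v$. The expression \eqref{eq.combination} vanishes on $U$ exactly when $y$ is a cubic relation. By Theorem~\ref{thm.norelation}, the remaining conditions are therefore linearly independent on $U$. Their left sides can thus take any prescribed values on $U$. Start from any choice with $\phi_v(p_v)=f_v$, and add an element of $U$ so that all the conditions hold.
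\end{proof}

Genericity cannot be dropped \cite{Qiu26}. The following example shows what a nonzero cubic relation looks like in special position.

\begin{example}\label{ex.special}
Let $A_i,B_i,C_i,P_i$ be the images of $(4,0)$, $(18,0)$, $(36,0)$, $(9,9)$ under $i$ quarter turns about the origin. Triangulate the trapezoid with boundary cycle $A_iB_iC_iC_{i+1}B_{i+1}A_{i+1}$ by joining $P_i$ to these six points. Add a diagonal to the square $A_0A_1A_2A_3$. Assign the following weights:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
vw & A_0B_0 & B_0C_0 & A_0P_0 & B_0P_0 & C_0P_0\\ \hline
y_{vw} & 35 & 3 & -28 & -7 & 4\\
\lambda^{vw}_v y_{vw} & -5/14 & -1/18 & 1/2 & 8/81 & -1/162\\
\lambda^{vw}_w y_{vw} & -25/126 & 1/54 & 2/9 & 0 & -2/81
\end{array}
\]
Extend $y$ so that it is invariant under reflection in the horizontal axis and changes sign under a quarter turn. Set it to zero on the other edges. All triangle sums vanish. The sum in \eqref{eq.cub} equals $m_vp_v$, with $m_v=9/14$, $-32/567$, $1/162$, $0$ at $A_0,B_0,C_0,P_0$ respectively. By \eqref{eq.combination}, every $s\in S^1_3$ satisfies
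\[
729\,h(4)-64\,h(18)+7\,h(36)=0,
\]
where $h(r)=s(r,0)+s(-r,0)-s(0,r)-s(0,-r)$.
\end{example}

\section{The main result}\label{sec.main}

We return to a tetrahedral partition $\Delta$. We first list the properties of generic partitions that the proof uses. We then show that they make the face conditions independent when $d\geqslant6$.

\subsection{Conditions on vertex stars}

\begin{definition}\label{def.nonspecial}
We call $\Delta$ \emph{nonspecial} if the following hold.
\begin{enumerate}
\item For each interior triangle $\tau$, all five coefficients $\lambda^\tau_w$ are nonzero.
\item Whenever $uabc$, $ubca'$, $ucab'$, $uabc'$ are four distinct tetrahedra and $a',b',c'$ are distinct,
\[
\lambda^{uab}_b\,\lambda^{ubc}_c\,\lambda^{uca}_a\neq\lambda^{uab}_a\,\lambda^{ubc}_b\,\lambda^{uca}_c .
\]
\item No vertex link has a nonzero quadratic relation or a nonzero cubic relation.
\end{enumerate}
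\end{definition}

Each of these conditions involves only the star of one vertex.

\begin{lemma}\label{lem.generic}
A generic tetrahedral partition is nonspecial.
\end{lemma}

\begin{proof}
Condition (1) holds because no four vertices are coplanar. In (2), the seven vertices are distinct, and $\lambda^{uab}_b/\lambda^{uab}_a=x_b(p_{c'})/x_a(p_{c'})$ in the barycentric coordinates of $uabc$. This is a nonconstant function of $c'$. The other two ratios do not involve $c'$, so the product of the three is not identically $1$. Condition (3) follows from Example~\ref{ex.framed}, Corollary~\ref{cor.quad}, and Theorem~\ref{thm.norelation}.
\end{proof}

\subsection{Independence of the face conditions}
In this subsection, $\Delta$ is nonspecial and $d\geqslant6$. Let $W^0_d\subseteq W_d$ be the subspace on which the coefficients of classes (a) and (b) from the proof of Proposition~\ref{prop.count} vanish.

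Suppose that a linear combination of the face conditions vanishes on $W^0_d$. Let $y(\beta)$ be the weight of the condition indexed by $\beta$, and put $y(\beta)=0$ if the support of $\beta$ is a boundary triangle. We test this combination on three kinds of elements of $W^0_d$.

First, let $c$ be $1$ on a single monomial $\mu$ whose support is a tetrahedron $T$, and $0$ elsewhere. Each face condition that contains $c(\mu)$ does so with coefficient $1/|T|$. Hence
\begin{equation}\label{eq.T}
\sum_{w\text{ has exponent }1\text{ in }\mu}y(\mu/w)=0 .
\end{equation}
Second, do the same for a monomial $\mu$ of class (d) whose support is an interior triangle $\tau$. This gives
\begin{equation}\label{eq.F}
\sum_{w\in\tau}\lambda^\tau_w\,y(\mu/w)=0 .
\end{equation}
Third, fix $u^iv^j$ of degree $d-1$ with $i,j\geqslant2$. Put $c(u^iv^jw)=\phi(p_w)$, where $\phi$ is any linear form vanishing at $p_u$ and $p_v$, and let the other coefficients be $0$. Summing over the interior triangles $uvw$, we get
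\begin{equation}\label{eq.E}
\sum_w\Bigl(\lambda^{uvw}_u\,y(u^{i-1}v^jw)+\lambda^{uvw}_v\,y(u^iv^{j-1}w)\Bigr)p_w\in\R p_u+\R p_v .
\end{equation}

An important case of \eqref{eq.T} is that weights alternate around an edge. If $uvww'$ is a tetrahedron, then
\begin{equation}\label{eq.alternate}
y(u^iv^jw)=-y(u^iv^jw')\qquad\text{for } i,j\geqslant2 \text{ with } i+j=d-2.
\end{equation}
The next lemma uses this to carry vanishing from one face of a tetrahedron to the other three. Propagation of a similar kind is used for planar quartics in \cite{APS87}.

\begin{lemma}\label{lem.propagate}
Let $uabc$ be a tetrahedron. If $y(u^{d-5}v^2w^2)=0$ for all distinct $v,w\in\{a,b,c\}$, then $y(u^{d-4}v^2w)=0$ for all distinct $v,w\in\{a,b,c\}$.
\end{lemma}

\begin{proof}
Put $\eta_a=y(u^{d-4}a^2b)$, $\eta_b=y(u^{d-4}b^2c)$, and $\eta_c=y(u^{d-4}c^2a)$. By \eqref{eq.alternate}, the other three weights in question are their negatives.

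If $uab$ is a boundary triangle, then $\eta_a=\eta_b=0$. Otherwise, \eqref{eq.F} for $\mu=u^{d-4}a^2b^2$ gives
\begin{equation}\label{eq.eta}
\lambda^{uab}_b\,\eta_a=\lambda^{uab}_a\,\eta_b .
\end{equation}
In either case, $\eta_a=0$ if and only if $\eta_b=0$. The same argument applies to $ubc$ and $uca$.

So if the conclusion fails, then $\eta_a,\eta_b,\eta_c$ are all nonzero and the three triangles are interior. Let $ubca'$, $ucab'$, $uabc'$ be the neighboring tetrahedra. If $a'=b'$, then exactly three tetrahedra surround the edge $uc$, and \eqref{eq.alternate} gives $\eta_c=-\eta_c$. This is impossible, so by symmetry $a',b',c'$ are distinct. Multiplying \eqref{eq.eta} by its two cyclic shifts now contradicts Definition~\ref{def.nonspecial}(2).
\end{proof}

\begin{theorem}\label{thm.independent}
If $\Delta$ is nonspecial and $d\geqslant6$, then the face conditions are linearly independent on $W^0_d$.
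\end{theorem}

\begin{proof}
We show that $y(\beta)=0$ in three cases, according to the number of exponents of $\beta$ that equal $1$. There are at most two such exponents, since $\beta$ has degree at least five.

\smallskip\noindent
\textbf{Case 1:} No exponent is $1$. Choose a vertex $a$ that completes the support of $\beta$ to a tetrahedron. Then \eqref{eq.T} for $\mu=\beta a$ reads $y(\beta)=0$.

\smallskip\noindent
\textbf{Case 2:} One exponent is $1$, so $\beta=u^iv^jw$ with $i\geqslant j\geqslant2$. We may assume that $uvw$ is interior. If $j\geqslant3$, apply \eqref{eq.F} to $\mu=u^iv^jw^2$. Two of its terms vanish by Case 1, so $y(\beta)=0$.

This leaves $\beta=u^{d-4}v^2w$. If $d\geqslant7$, the hypothesis of Lemma~\ref{lem.propagate} always holds by Case 1, and we are done.

Suppose that $d=6$. Call an edge $uv$ \emph{null} if $y(u^2v^2w)=0$ for some triangle $uvw$. By \eqref{eq.alternate}, the same then holds for every triangle on $uv$. Lemma~\ref{lem.propagate} says that if the three edges of one face of a tetrahedron are null, then all six of its edges are null. The edges of a boundary triangle are null, and $\Delta$ has a boundary triangle. Since the tetrahedra are connected through triangles, every edge is null.

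\smallskip\noindent
\textbf{Case 3:} Two exponents are $1$, so $\beta=u^{d-3}vw$. Fix $u$, and put $y_{vw}=y(u^{d-3}vw)$ for each edge $vw$ of its link. These weights vanish on the boundary edges of the link. Equation \eqref{eq.T} for $\mu=u^{d-3}abc$ gives $y_{ab}+y_{bc}+y_{ca}=0$.

Now apply \eqref{eq.E} with $i=d-3$ and $j=2$. The terms $y(u^{d-4}v^2w)$ vanish by Case 2, so
\[
\sum_w\lambda^{uvw}_v\,y_{vw}\,p_w\in\R p_u+\R p_v .
\]
The map in Example~\ref{ex.framed} turns this into \eqref{eq.cub}. Thus the $y_{vw}$ form a cubic relation on the link of $u$, and they vanish by Definition~\ref{def.nonspecial}(3).
\end{proof}

We can now prove the main theorem. The argument applies to every nonspecial partition.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.generic}, $\Delta$ is nonspecial. The space $S^1_d(\Delta)$ is cut out of $W_d$ by the $\binom{d-2}{2}F_I$ face conditions, which are independent by Theorem~\ref{thm.independent}. Proposition~\ref{prop.count} gives $\dim S^1_d(\Delta)=L_d(\Delta)$.

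For the interpolation statement, write $g_u$ in Bernstein--B\'ezier form of degree $d$, and use its coefficients on the multiples of $u^{d-2}$. They satisfy the vertex conditions at $u$, and they determine the derivatives of order at most two at $u$. By the proof of Proposition~\ref{prop.count}, these choices extend to an element of $W_d$. By Theorem~\ref{thm.independent}, we can add an element of $W^0_d$ so that all face conditions hold. This does not change the prescribed coefficients.
\end{proof}

\section{Conclusion and open questions}

\subsection{The range of the formula}
Theorem~\ref{thm.main} can be improved by at most one degree.

\begin{example}\label{ex.cube}
Cut a cube into $m^3$ small cubes, and cut each of these into six tetrahedra in the standard way. Perturb the vertices to make the partition generic. Then $N=6m^3$, $V_I=(m-1)^3$, and $V_B=6m^2+2$, so
\[
L_d(\Delta)=(d-1)(d^2-5d+3)\,m^3+O(m^2).
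\]
For $d=2,3,4$ this is negative when $m$ is large, and so it is not the dimension.
\end{example}

\subsection{Open questions}
Proposition~\ref{prop.count} also holds for $d=5$. For a generic partition it gives
\[
\dim S^1_5(\Delta)\geqslant L_5(\Delta)=12V_I+20V_B-24\chi .
\]
Our proof of equality does not extend to this degree. When $d=5$, the weights in \eqref{eq.E} are $y(uv^2w)$ and $y(u^2vw)$. They belong to the links of $v$ and of $u$ respectively, so the links can no longer be treated one at a time.

\begin{question}
Is $\dim S^1_5(\Delta)=12V_I+20V_B-24\chi$ for every generic tetrahedral partition?
\end{question}

Reduction modulo three shows that a certain minor is nonzero, but it says little about its real zeros.

\begin{question}
Is there a geometric description of the triangulations, such as the one in Example~\ref{ex.special}, that carry a nonzero cubic relation?
\end{question}

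\end{document}
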